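\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The isovariant Borsuk--Ulam theorem for large finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wasserman's conjecture states that if there is an isovariant map $V\to W$
between representations of a finite group $G$, then
$\dim V-\dim V^G\leq \dim W-\dim W^G$. It reduces to the case of simple
groups, and we prove it for all but finitely many of these. We divide the
group into blocks, each dominated by a subgroup, and show that the
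contribution of the dominant subgroups outweighs the error made in passing
to them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Context}
A continuous $G$-map $f$ is {\em isovariant} if $G_{f(x)}=G_x$ for all $x$.
A finite group $G$ is a {\em Borsuk--Ulam group} if
$$\dim V-\dim V^G\leq \dim W-\dim W^G$$
whenever there is an isovariant map $V\to W$ between orthogonal
representations. The conjecture that every finite group has this property
goes back to Wasserman \cite{Wa}. Our purpose is to prove the following.

\begin{thm}\label{thm:main}
There is a constant $B$ such that every finite simple group of order greater
than $B$ is a Borsuk--Ulam group. The same is true of every finite group
whose non-abelian composition factors all have order greater than $B$.
\end{thm}

This falls short of the full conjecture by a finite list of simple groups.
We do not compute $B$, and the value implicit in the proof is much too large
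for the list to be checked directly. The classification of finite simple
groups is used to know which families need treatment.

\subsection{Strategy}
An isovariant map gives a class function $\phi$ on $G$, and we must show that
its mean is non-negative. The classical Borsuk--Ulam theorem gives
inequalities between the means of $\phi$ over subgroups. It is therefore
natural to assemble the mean over $G$ from means over subgroups.

We do this approximately, and bound the error by showing that the values of
$\phi$ are controlled by its values on involutions. Induction on the order is
not available, since some small simple groups may be exceptions. In its place
we use a pigeonhole argument (Lemma \ref{lem:omit}), which makes the
non-solvable part of each subgroup negligible.

\subsection{Partitions}
The plan loosely resembles Greenlees's treatment of $SU(3)$ \cite{Gr} (see also
\cite{Gr2}). There the subgroups are divided into blocks, each dominated by a
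single subgroup. Non-singular subgroups of the maximal torus are controlled by
the torus and the Weyl group, singular ones are studied in their centralizers,
and one then accounts for fusion.

Here we partition the uniform measure on a finite simple group. For a
group of Lie type, the blocks are indexed by data in the Weyl group. Each is
dominated by a Levi subgroup, and differs from it only on singular elements.
For an alternating group, the blocks are indexed by the first few cycles of a
permutation. No theorem of \cite{Gr} is needed.

\subsection{Associated work}
Wasserman \cite{Wa} showed that Borsuk--Ulam groups are closed under
extensions. He also showed that they include solvable groups, and groups in
which the reciprocals of the primes dividing any one element order have sum at
most $1$. Nagasaki and Ushitaki \cite{NU} used M\"obius inversion over cyclic
subgroups to add further examples, including all $PSL_2(q)$. Sumi
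\cite{Su1,Su2} developed the linear inequalities coming from subgroups into
sufficient conditions, and applied them to more simple groups, including
alternating groups of small degree. To our knowledge, no family of simple
groups of unbounded rank or degree was previously known to consist of
Borsuk--Ulam groups. Lemma \ref{lem:reduce} and Lemma \ref{lem:basic}(a),(d)
are in substance from this earlier work.

\subsection{Organization}
Section \ref{sec:adm} contains the general tools, and Section \ref{sec:alt}
treats alternating groups. In Section \ref{sec:tori} we describe the blocks
dominated by maximal tori, which suffice in bounded rank. For classical groups
of large rank, Section \ref{sec:dom} bounds the values of $\phi$, and Section
\ref{sec:blocks} assembles the blocks and completes the proof.

\subsection{Notation}
We write $\phi(S)$ for the {\em mean} of a function $\phi$ over a non-empty set
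$S$. The letter $r$ denotes a prime, and $c,C$ denote positive absolute
constants which may change from line to line. We put
$$\kappa(l)=\prod_{r\mid l}\frac{r+1}{r-1},\qquad \kappa(g)=\kappa(|\lr{g}|).$$
By Mertens's theorem, $\kappa(l)=O((\log\log l)^2)$ as $l\to\infty$.

\section{Admissible functions}\label{sec:adm}
We first remove the topology from the problem, and then collect the
inequalities used for all the families.

\subsection{From maps to functions}
A real class function $\phi$ on $G$ is {\em admissible} if $\phi(1)=0$, the
value $\phi(g)$ depends only on $\lr g$, and $\phi(K)\leq\phi(H)$ whenever $K$
is normal of prime index in a subgroup $H$.

\begin{lemma}\label{lem:reduce}
If $\phi(G)\geq0$ for all admissible $\phi$, then $G$ is a Borsuk--Ulam group.
\end{lemma}
\begin{proof}
Suppose $f:V\to W$ is isovariant and $\chi$ is the character of $W-V$. Let
$\phi(g)$ be the mean of $\chi(1)-\chi$ over the generators of $\lr g$. Then
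$$\phi(H)=(\dim W-\dim W^H)-(\dim V-\dim V^H).$$
If $K$ is normal of prime index in $H$, then $f$ induces an $H/K$-map of free
spheres $S(V^K/V^H)\to S(W^K/W^H)$. The Borsuk--Ulam theorem for $H/K$ gives
$\phi(K)\leq\phi(H)$.
\end{proof}

Admissible functions pull back along homomorphisms. Also, for any subgroup
$K$, the {\em relative function}
$$\phi_K(g)=\phi(gK)-\phi(K)$$
is admissible on $N_G(K)$ and on $N_G(K)/K$, since
$\phi_K(H)=\phi(HK)-\phi(K)$. From now on $\phi$ is admissible.

\subsection{Solvable subgroups}
The next lemma is used constantly, and often without mention.

\begin{lemma}\label{lem:basic}
(a) Suppose $K\leq H$, and either $H$ is solvable or $K$ is normal with
solvable quotient. Then $\phi(K)\leq\phi(H)$. In particular $\phi(H)\geq0$ for
solvable $H$.

(b) Suppose $x$ normalizes $K$ and has $r$-power order modulo $K$. Then
$\phi(K)\leq\phi(K\lr x)\leq\phi(xK)$. If $K$ is solvable, then
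$\phi(xK)\leq\frac r{r-1}\phi(K\lr x)$. If $C_K(x)=1$, then all elements of
$xK$ are $K$-conjugate, so $\phi(K)\leq\phi(x)$.

(c) On subgroups $H$ of an $r$-group $P$ we have
$\phi(H)=\sum_M a_M(\dim M-\dim M^H)$ with $a_M\geq0$, where $M$ runs through
the non-trivial simple $\mathbb QP$-modules. If $P$ is generated by subgroups
$P_i$ and normalizes a solvable group $K$, then $\phi(KP)\leq\sum_i\phi(KP_i)$.

(d) We have $\phi(g)=\sum_e\theta_e\phi(\lr{g^e})$, where $e$ runs through the
divisors of the order $l$ of $g$ and
$\theta_e=\mu(e)e^{-1}\prod_{r\mid l}(1-1/r)^{-1}$. Hence
$|\phi(g)|\leq\kappa(g)\phi(\lr g)$.
\end{lemma}
\begin{proof}
(a) The normal case is immediate. If $\lambda$ is a linear character of order
$r$ of a subgroup $H'$, its Galois conjugates all have the same inner product
with $\phi$. Thus
$(r-1)\lr{\phi,\lambda}_{H'}=\phi(\ker\lambda)-\phi(H')\leq0$. For solvable $H$
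we may assume $K$ is maximal, so that $H$ acts on $H/K$ as an affine group.
Decompose the permutation representation under the translations. This
expresses it as the sum of the trivial character and characters induced from
linear characters of prime order. Its inner product with $\phi$ is $\phi(K)$,
which is therefore at most $\phi(H)$.

(b) The generating cosets of $K\lr x/K$ have the same mean, so
$$\phi(K\lr x)=\tfrac1r\phi(K\lr{x^r})+(1-\tfrac1r)\phi(xK).$$
The inequalities follow from (a). If $C_K(x)=1$ then $k\mapsto k^{-1}xk$ is a
bijection $K\to xK$.

(c) We may write $\phi|_P=\sum a_M(\dim M-\chi_M)$ with $a_M$ real. By the
Ritter--Segal theorem in the form of \cite{Bo}, each $M$ is
$\mathbb Q[P/K']-\mathbb Q[P/H']$ for some $K'$ of index $r$ in $H'\leq P$.
Hence $\lr{\phi,\chi_M}\leq0$ and $a_M\geq0$. Codimension is subadditive under
intersection, so $\phi(P)\leq\sum\phi(P_i)$. Apply this to $\phi_K$ and use
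$\phi(K)\geq0$.

(d) This is M\"obius inversion, together with (a) and
$\sum|\theta_e|=\kappa(l)$.
\end{proof}

In particular, if elements $x_i$ generate an $r$-group containing $x$, then
$0\leq\phi(x)\leq2\sum\phi(x_i)$.

\begin{lemma}\label{lem:omit}
Let $X=X_1\times\cdots\times X_J$ be an elementary abelian $r$-group. For some
$j$, the product $X'$ of the factors other than $X_j$ satisfies
$\phi(X)-\phi(X')\leq\phi(X)/J$.
\end{lemma}
\begin{proof}
The difference is the sum of $a_M\dim M$ over those $M$ on which $X'$ acts
trivially. No $M$ occurs for two values of $j$.
\end{proof}

We also need a substitute for Lemma \ref{lem:basic}(b) when the quotient has
composite order.

\begin{lemma}\label{lem:descent}
Suppose $K$ is abelian and normal in $H$, with $H/K$ cyclic of order $l$. There
are an element $y$ generating $H$ modulo $K$ and a subgroup $Z\leq C_K(H)$ of
order prime to $l$ such that $\phi(H)\leq2\kappa(l)\phi(\lr yZ)$.
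\end{lemma}
\begin{proof}
Let $r\mid l$, and let $H_r$ be the subgroup of index $r$ containing $K$. Take
a Sylow $r$-subgroup $P$ of $H$, and put $N=[O_{r'}(K),P]$. By the Frattini
argument and coprime action, $H'=N_H(P)$ is a complement to $N$. If
$h\in H'\setminus H_r$ then $C_N(h)=1$, so all elements of $hN$ are conjugate.
Therefore
$$\phi(H)\leq\phi(H\setminus H_r)=\phi(H'\setminus H_r)
\leq\tfrac r{r-1}\phi(H').$$
Doing this for each $r\mid l$ in turn, we reach a subgroup $D$ with $DK=H$,
all of whose Sylow subgroups are normal. The part $Z$ of $D$ of order prime to
$l$ lies in $C_K(H)$.

Now write $D=D_r\times D'$ with $D_r$ a Sylow subgroup. Since
$\phi(D)\leq\phi(D\setminus H_r)$, some $x\in D_r\setminus H_r$ has
$\phi(D)\leq\phi(xD')\leq\frac r{r-1}\phi(\lr x\times D')$. Do this too for each
$r\mid l$, and let $y$ be the product of the elements $x$. The total factor is
$\prod_{r\mid l}(r/(r-1))^2\leq2\kappa(l)$.
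\end{proof}

\subsection{Cycles}
We expose the cycles of a uniformly random $g\in\Sigma_n$ one at a time, always
taking the cycle of the least unused point. Let $l_i$ be the length of the
$i$th cycle and $n_i$ the number of points then remaining. Thus $n_0=n$, and
$l_i$ is uniform on $\{1,\ldots,n_{i-1}\}$. The $i$th cycle is {\em useful} if
$12\mid l_i$ and $n_{i-1}/4\leq l_i\leq n_{i-1}/2$.

\begin{lemma}\label{lem:cycles}
Suppose $n$ is large.

(a) The first cycle is useful with probability at least $c$. If
$s\leq\frac14\log n$, then with probability $1-O(e^{-cs})$ at least $cs$ of the
first $s$ cycles are useful, and with probability $1-O(n^{-c})$ we have
$n_s\geq\sqrt n$.

(b) For fixed $k$ and all $m\leq n$, the mean of $\kappa^k$ on $\Sigma_m$ or
$A_m$ is $O((\log\log n)^{2k})$.
\end{lemma}
\begin{proof}
(a) We may take $n_i=\lfloor U_in_{i-1}\rfloor$ with the $U_i$ independent and
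uniform on $(0,1)$. Then $n_s\geq n\prod U_i-s$. Since
$\E\prod U_i^{-1/2}=2^s$, Markov's inequality shows that $n_s<\sqrt n$ has
probability $O(2^sn^{-1/4})=O(n^{-c})$. While $n_{i-1}\geq\sqrt n$, the next
cycle is useful with conditional probability at least $c$. Now use Chernoff's
bound.

(b) Primes up to $\log n$ contribute a factor $O((\log\log n)^{2k})$. Let
$f(l)$ be the contribution of the larger primes to $\kappa(l)^k$. The mean on
$\Sigma_m$ of $\prod f(l_i)$ is the coefficient of $u^m$ in
$\exp\sum f(l)u^l/l$, which is at most $\exp\sum_{l\leq n}(f(l)-1)/l$.
Expanding $f$ as a sum over divisors bounds the exponent by
$$(1+\log n)\Big(\prod_{r>\log n}(1+O(r^{-2}))-1\Big)=O(1).$$
The mean on $A_m$ is at most twice that on $\Sigma_m$.
\end{proof}

\section{Alternating groups}\label{sec:alt}
In this section $\phi$ is admissible on $A_n$, and $R=R(\phi)$ is its largest
value on an involution. We compare other values with $R$ and then describe the
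blocks.

\subsection{Involutions}
\begin{lemma}\label{lem:altupper}
If $n\geq8$, then $|\phi(g)|\leq3\kappa(g)^2R$ for all $g\in A_n$.
\end{lemma}
\begin{proof}
If $g$ is inverted by $j\in A_n$ with $j^2=1$, then
$\phi(\lr g)\leq\phi(j\lr g)\leq R$. Such a $j$ exists in $\Sigma_n$. Its
parity can be chosen freely if $g$ has a cycle of even length, or two cycles of
equal length (counting fixed points).

If no even $j$ exists, then all cycles have odd length and one has length
$l\equiv3$ mod $4$. Identify this cycle with $\Z/l_0\times\Z/l_1$, where
$l_0=r^a\equiv3$ mod $4$ is prime to $l_1$. Let $j$ negate $\Z/l_1$ and reflect
all the other cycles. Then $j$ is even, and it normalizes the group $K$
generated by the cycles of $g$. If $j\neq1$, every element of $jK$ has a cycle
of even length, so $\phi(\lr g)\leq\phi(jK)\leq3\kappa(g)R$.

If $j=1$ then $g$ is an $r^a$-cycle with $r^a\geq7$. If $a=1$, take an
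automorphism $\sigma$ of $\Z/r$ of odd prime order. It has two cycles of equal
length, so $\phi(\lr g)\leq\phi(\sigma)\leq2R$. If $a>1$, then $g$ lies in the
$r$-group $\Z/r^{a-1}\wr\Z/r$. Each of its two standard generators has two
cycles of equal length, so again $\phi(\lr g)\leq2R$. In all cases, finish with
Lemma \ref{lem:basic}(d).
\end{proof}

\begin{lemma}\label{lem:altlower}
Let $x\in A_n$ be a product of $b\geq2$ disjoint $r$-cycles, with $r$ odd. If
$\iota\in A_n$ is an involution moving at most $4rb$ points, then
$\phi(\iota)\leq C\phi(x)$.
\end{lemma}
\begin{proof}
View $x$ as permuting $r$ copies of a set of size $b$. Let $\tau\in\Sigma_b$ be
a product of $j\leq b/2$ disjoint transpositions, and let $K\leq\lr\tau^r$
consist of the elements of even weight. Since $C_K(x)=1$ we have
$\phi(K)\leq\phi(x)$. Hence $\phi\leq2\phi(x)$ on involutions with $2ij$
transpositions, for $i\leq(r-1)/2$ and $j\leq b/2$. Any even number up to $2rb$
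is a sum of boundedly many such numbers $2ij$, so Lemma \ref{lem:basic}(c)
applies.
\end{proof}

\subsection{Long cycles}
If the length of a cycle has many prime factors, the cycle may be replaced by
the group it generates.

\begin{lemma}\label{lem:smooth}
There is an absolute constant $z<1$ with the following property. Let $\gamma$
be an $l$-cycle with $l$ odd, and let $\psi$ be admissible on $A_l$. Let $\Pi$
be a set of primes $r\equiv3$ mod $4$, each dividing $l$ exactly once. Then
$$|\psi(\gamma)-\psi(\lr\gamma)|\leq
C\kappa(l)\Big(z^{|\Pi|}+\sum_{r\in\Pi}\frac1r\Big)\psi(\lr\gamma).$$
\end{lemma}
\begin{proof}
Write $\Pi=\{r_1,\ldots,r_b\}$. Let $Z_i\leq\lr\gamma$ have order
$r_1\cdots r_i$ and index $m_i$, and put
$\delta_i=\psi(\lr\gamma)-\psi(Z_i)$. These numbers are non-negative and
decreasing. Identify the $l$ points with $Z_i\times\Z/m_i$. Then $A_{m_i}$ acts
on the second factor and centralizes $Z_i$, so it carries the admissible
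function $\psi_{Z_i}$. The mean of this function on the group generated by an
$m_i$-cycle is $\delta_i$.

Suppose $i\leq b-2$ and $m_i\equiv1$ mod $4$. The $m_i$-cycle is then inverted
by an even involution. Apply Lemma \ref{lem:altlower} to a power $x$ of it of
order $r_{i+1}$. This gives
$$\delta_i\leq R(\psi_{Z_i})\leq C\psi_{Z_i}(x)\leq2C(\delta_i-\delta_{i+1}).$$
The congruence holds for every second $i$, so
$\delta_b\leq Cz^b\psi(\lr\gamma)$.

By Lemma \ref{lem:basic}(d),
$\psi(\gamma)-\psi(\lr\gamma)=\sum\theta_e(\psi(\lr{\gamma^e})-\psi(\lr\gamma))$.
If $e$ is prime to $\Pi$, the bracket has absolute value at most $\delta_b$.
The other coefficients have $\sum|\theta_e|\leq\kappa(l)\sum_{r\in\Pi}1/r$.
\end{proof}

\subsection{The blocks}
\begin{prop}\label{prop:alt}
If $n$ is sufficiently large, then $\phi(A_n)\geq0$ for all admissible $\phi$.
\end{prop}
\begin{proof}
Put $\lambda=\log\log n$ and $s=\lceil\lambda^d\rceil$, where $d$ is a large
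constant. The constants $c,C$ below do not depend on $d$. Choose $g\in A_n$
uniformly and expose its first $s$ cycles $\gamma_1,\ldots,\gamma_s$, taking
$\gamma_i=1$ if no points remain. An initial sequence of cycles leaving at
least two points has the same probability as in $\Sigma_n$, so Lemma
\ref{lem:cycles} applies. Let $\gamma_i'$ be the odd order part of $\gamma_i$,
and put
$$K_i=\lr{\gamma_1',\ldots,\gamma_i'}\times A_{n_i},\qquad
K_i^-=\lr{\gamma_1',\ldots,\gamma_{i-1}'}\times A_{n_i}.$$
The block consisting of the permutations with these first $s$ cycles will be
dominated by $K_s\lr g$.

{\em Step 1: passing to the dominant subgroups.}
Given the first $i-1$ cycles, $g$ is uniform in a coset of $A_{n_{i-1}}$. Hence
$\E\phi(gK_{i-1})=\E\phi(gK_i^-)$, and
\begin{equation}\label{eq:tel}
\phi(A_n)=\E\phi(gK_s)+\sum_{i=1}^s\E\big[\phi(gK_i^-)-\phi(gK_i)\big].
\end{equation}
Fix $i$. Let $y$ be the product of the $2$-parts of $\gamma_1,\ldots,\gamma_i$,
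multiplied by a transposition of the remaining points if $g$ is odd on them.
Then $gK_i^-=\gamma_i'yK_i^-$. Put $H_1=K_i^-\lr y$ and $H_2=K_i^-\lr{y^2}$.
For $a\in\lr{\gamma_i'}$ we have
$$\phi(ayK_i^-)=2\phi(aH_1)-\phi(aH_2).$$
Identify the $i$th cycle with $\Z/2^e\times\Z/l$, where $l$ is odd. The group
$A_l$ acts on the second factor and centralizes $H_1$ and $H_2$. The $i$th
difference in \eqref{eq:tel} is therefore $2\Delta_1-\Delta_2$, where
$\Delta_j=\phi_{H_j}(\gamma_i')-\phi_{H_j}(\lr{\gamma_i'})$ is of the form
estimated in Lemma \ref{lem:smooth}.

Each $H_j$ acts on the remaining points as $A_{n_i}$ or $\Sigma_{n_i}$. By
Lemmas \ref{lem:altupper} and \ref{lem:cycles}(b), we get
$\phi_{H_j}(\lr{\gamma_i'})\leq\kappa(g)^2\lambda^CR$. Let $\Pi$ consist of all
primes $r\equiv3$ mod $4$ with $r>(\log n)^2$ which divide $l_i$ exactly once.
Then $\sum_{r\in\Pi}1/r\leq1/\log n$. Any multiplicative function with
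$0\leq f\leq1$ satisfies
$$\sum_{l\leq x}f(l)\leq Cx\exp\Big(-\sum_{r\leq x}\frac{1-f(r)}r\Big)$$
(see \cite[Theorem 01]{HT}). Apply this with $f=z^{2|\Pi|}$ and $x=n_{i-1}$,
which is at least $\sqrt n$ with probability $1-O(n^{-c})$. Mertens's theorem
for the class $3$ mod $4$ gives $\E z^{2|\Pi|}\leq(\log n)^{-c}$. By
Cauchy--Schwarz, the sum in \eqref{eq:tel} has absolute value at most
$s\lambda^C(\log n)^{-c}R=o(1)R$.

{\em Step 2: the dominant subgroups.}
Call the block {\em good} if $n_s\geq\sqrt n$ and there are $J\geq cs$ useful
exposed cycles. Since $|\phi(gK_s)|\leq\kappa(g)^2\lambda^CR$, the other blocks
contribute $o(1)R$ to $\E\phi(gK_s)$.

For a good block, take a power of order $3$ of each useful cycle, and let $X$
be the group these generate. By Lemma \ref{lem:omit} we may omit one generator
$x$, leaving $X'$ with $\phi(X)-\phi(X')\leq\phi(X)/J$. Consider
$\psi=\phi_{X'}$ on the alternating group of the remaining points together with
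the support of $x$. We have $\psi(x)\leq2\phi(X)/J$, and $x$ moves at least
$n_s/4$ points. Lemmas \ref{lem:altlower}, \ref{lem:altupper} and
\ref{lem:cycles}(b) give $\psi(A_{n_s})\geq-\lambda^C\phi(X)/J$. Since $g$ has
$2$-power order modulo $K_s$, for sufficiently large $d$ we find
$$\phi(gK_s)\geq\phi(K_s)\geq\phi(X'\times A_{n_s})
=\phi(X')+\psi(A_{n_s})\geq\tfrac12\phi(X)\geq0.$$
With probability at least $c$ the block is good and the first cycle is useful.
In that case $\phi(X)\geq cR$ by Lemma \ref{lem:altlower}. Thus
$\phi(A_n)\geq(c-o(1))R$, where $o(1)$ is independent of $\phi$.
\end{proof}

\section{Blocks dominated by maximal tori}\label{sec:tori}
Let $\bG$ be a simply connected simple algebraic group in characteristic $p$,
with Steinberg endomorphism $F$. Apart from the Tits group, every simple group
of Lie type is a quotient of some $\bG^F$, and we pull $\phi$ back to $\bG^F$.
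We use the standard theory from \cite{St,MT}. In particular, centralizers of
semisimple elements of $\bG$ are connected. The map $F$ acts on the character
lattice of an $F$-stable maximal torus as $q$ times an isometry, for a real
number $q\geq\sqrt2$.

\subsection{Singular elements}
For semisimple $t$, let $\rho(t)$ be the number of roots $\beta$ with
$\beta(t)=1$. We call $t$ {\em singular} if $\rho(t)>0$.

\begin{lemma}\label{lem:measure}
Let $\bL$ be a connected reductive $F$-stable subgroup. Choose $w$ uniformly in
its Weyl group, then $t$ uniformly in the corresponding torus $T_w=\bT_w^F$,
and then $u$ uniformly among the unipotent elements of $C^\circ_\bL(t)^F$. Up
to conjugacy, $tu$ is uniform in $\bL^F$.
\end{lemma}
\begin{proof}
Up to conjugacy, each $F$-stable maximal torus $\bT$ is chosen with probability
$|\bT^F|/|\bL^F|$. The probability of $t$ is therefore $|\bL^F|^{-1}$ times the
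number of $F$-stable maximal tori of $C^\circ_\bL(t)$. By Steinberg's theorems,
this number and the number of unipotent elements of $C^\circ_\bL(t)^F$ both
equal $|C^\circ_\bL(t)^F|_p^2$.
\end{proof}

\begin{lemma}\label{lem:root}
A given root is trivial on a proportion at most $C/q$ of $T_w$.
\end{lemma}
\begin{proof}
The character group of $T_w$ is $\Lambda/(F-1)\Lambda$, where $\Lambda$ is the
weight lattice. If the root $\beta$ has order $e$ there, then $e\beta=(F-1)\nu$
with $\nu\neq0$. Since $\nu$ pairs to a non-zero integer with some coroot,
$|\nu|\geq|\beta|/4$. Hence $e\geq(q-1)/4$.
\end{proof}

\subsection{Bounded rank}
\begin{prop}\label{prop:bounded}
If $q$ is sufficiently large in terms of the rank, then $\phi(\bG^F)\geq0$ for
all admissible $\phi$.
\end{prop}
\begin{proof}
Implied constants may depend on the rank. Put $Y=\E\phi(T_w)\geq0$ and
$M=\max|\phi|$. By the last two lemmas, $\phi(\bG^F)=Y+O(M/q)$.

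Let $g=su$ be a Jordan decomposition. There is an $F$-stable Borel subgroup of
$C_\bG(s)$ with group of fixed points $TU$, where $s\in T$ and $u\in U$. Then
$\phi(\lr g)\leq\phi(TU)$. For non-singular $t\in T$, all elements of $tU$ are
conjugate. Hence
$$\phi(TU)=\phi(T)+O(M/q)=O(Y+M/q).$$
By Lemma \ref{lem:basic}(d), $M=O((\log\log q)^2(Y+M/q))$. It follows that
$M/q=o(1)Y$, and $\phi(\bG^F)=(1+o(1))Y$.
\end{proof}

\section{Elements of classical groups}\label{sec:dom}
When the rank is large, singular elements need not be rare and individual tori
have very small weight. We need a better upper bound on $\phi$.

Let $G=G(V)$ be $SL(V)$, $SU(V)$, $Sp(V)$ or $\Omega(V)$, with parameter $q$.
In odd-dimensional orthogonal groups we take $q$ odd. We suppose
$N=\dim V\geq N_0$, where $N_0$ is a large absolute constant. As usual,
$GL^+=GL$ and $GL^-=GU$. In the linear case, `orthogonal sum' means direct sum
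and `isometry' means automorphism. Isometries of a summand are extended by the
identity. We write $a\lesssim b$ for $a\leq(\log N\log2q)^Cb$. Thus
$\kappa(|G|)\lesssim1$, and $|\phi(g)|\lesssim\phi(\lr g)$.

\subsection{Swaps}
A {\em standard summand of size $h$} is a hyperbolic summand $E\oplus E^*$ with
$E$ and $E^*$ totally singular of dimension $h$. In the linear case it is just a
summand $E$. In either case $SL(E)\leq G$. For $4\mid h$, a {\em swap}
$\iota_h\in SL(E_1\oplus E_2)$ exchanges bases of two orthogonal standard
summands of size $h$.

Swaps of the same size are conjugate under the full isometry group, by Witt's
theorem. Our swaps will always fix a large summand, on which the conjugating
element can be adjusted to lie in $G$. Put
$$R=R(\phi)=\max\{\phi(\iota_h): 4\mid h,\ h\leq N/100\}.$$

\begin{lemma}\label{lem:small}
If $x\in G$ has $x^4=1$ or $x^3=1$, then $\phi(x)\leq C(\log2q)R$.
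\end{lemma}
\begin{proof}
Call an element {\em paired} if it acts as $a\perp a^{-1}$ on two orthogonal
copies of a summand of dimension at most $N/200$. Enlarging the copies to
standard summands, we find a swap $\iota$ inverting it. The element
$(a^i\perp a^{-i})\iota$ is the conjugate of $\iota$ by $a^i\perp1$. Hence
$\phi(\lr{a\perp a^{-1}})\leq R$.

Suppose $x$ has order $e$, a power of $r$. By the classification of conjugacy
classes \cite{Wall}, $V$ is an orthogonal sum of $x$-invariant pieces of
dimension at most $8$. These fall into boundedly many isomorphism types,
independently of $q$. On $e$ pieces of the same type, $x$ acts as
$(b,\ldots,b)$. This is the product, over $1\leq i<e$, of the elements acting
as $(b^i,b^{-i})$ on pieces $i$ and $i+1$. Collecting the odd and even $i$
separately, we express $x$ as a product of commuting $r$-elements: boundedly
many paired ones, and one element $x_0\in G(V_0)$ with $\dim V_0$ bounded.

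Enlarge $V_0$ so that $G(V_0)$ is perfect, and take a Sylow $r$-subgroup $P$ of
it containing $x_0$. By the focal subgroup theorem, $P$ is generated by
elements $a^{-1}b$, with $a,b\in P$ conjugate in $G(V_0)$. At most
$\log_2|P|\leq C\log2q$ of these are needed. With a second copy of $V_0$ we have
$$a^{-1}b\perp1=(a^{-1}\perp a)(b\perp a^{-1}),$$
a product of two paired elements of $P\times P$. Now use Lemma
\ref{lem:basic}(c).
\end{proof}

We also use the relative form of this lemma. If a solvable group $K$
centralizes $G(V')$, where $\dim V'\geq N/2$, and $x\in G(V')$ is as above, then
\begin{equation}\label{eq:rel}
\phi(K\lr x)\lesssim\phi(K\lr{\iota_h})
\end{equation}
for some swap in $G(V')$ with $h\leq N/100$. Next we bound swaps by elements of
tori.

\begin{lemma}\label{lem:lower}
Take two orthogonal standard summands of sizes at least $2h$, with
$6\mid\dim E_1$. Let $x$ be an element of a Singer cycle of $GL(E_1)$, of order
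$2$ if $q$ is odd and $3$ if $q$ is even. Then $x\in SL(E_1)$ and
$\phi(\iota_h)\leq C\phi(x)$.
\end{lemma}
\begin{proof}
In a suitable basis, $x$ is a sum of equal blocks of size $1$ or $2$, and it
has determinant $1$. Let $x'$ be the conjugate obtained by moving $h/2$
coordinates into $E_2$. It commutes with $x$, so $y=x(x')^{-1}$ has
$\phi(y)\leq4\phi(x)$. For odd $q$, the element $y$ is conjugate to $\iota_h$.
For even $q$, it is conjugate to a permutation matrix with $h/2$ cycles of
length $3$. Let $A_4$ act diagonally on $h/2$ sets of four coordinates. Its
involutions are swaps $\iota_h$, and Lemma \ref{lem:basic}(b) gives
$\phi(\iota_h)\leq2\phi(y)$.
\end{proof}

\subsection{Unipotent parts}
Here and below, a {\em torus} of $G$ is the image of a group $T_w$. We say a
root is {\em fixed} if its root subgroup is $F$-stable, and then write
$U_\beta$ for the group of rational points.

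\begin{lemma}\label{lem:unip}
Let $g=su$ be a Jordan decomposition. Then
$\phi(\lr g)\leq2(1+\rho(s))\phi(H)$, where $H$ is one of the following:
\begin{enumerate}
\item a torus $T$;
\item $T\times U_\beta$, where $q=2$ and $\beta$ is a fixed root;
\item $\lr s\times U_\beta$, where $G=Sp_N(3)$, $s\in T$ and $\beta$ is a fixed
long root.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $\bG^F$, and choose $TU$ as in the proof of Proposition
\ref{prop:bounded}. We may suppose $U\neq1$. It is generated by at most
$\rho(s)$ twisted root subgroups $U_a$. Each is a Sylow $p$-subgroup of a
central quotient of $SL_2(Q)$ or $SU_3(Q)$, where $Q$ is a power of $q$ and the
diagonal torus maps into $T$. By Lemma \ref{lem:basic}(c), it suffices to bound
$\phi(\lr sU_a)$.

If $t\in T$ has prime power order and $C_{U_a}(t)=1$, then
$$\phi(\lr sU_a)\leq\phi(t\lr sU_a)=\phi(t\lr s)\leq2\phi(T).$$
For $Q\geq4$, use $\mathrm{diag}(\zeta,\zeta^{-1})$ or
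$\mathrm{diag}(\zeta,1,\zeta^{-1})$, with $\zeta\in\F_Q^\times$ of prime power
order greater than $2$. For $SU_3(3)$, use a diagonal element of order $8$. For
$SL_2(3)$ we have $U_a=U_\beta$. Except in case (3), $\beta$ is primitive in
the weight lattice. By Lang's theorem $\beta:T\to\F_3^\times$ is then onto, and
we use a $2$-element with $\beta(t)=-1$.

If $q=2$ then $T$ centralizes $U_\beta$ for every fixed $\beta$, so $SL_2(2)$
gives case (2). For $SU_3(2)$, the two simple roots span a direct summand of
the weight lattice, since their $A_2$ lies in an $A_3$. Hence some $3$-element
$t\in T$ acts non-trivially on $U_a/U_\beta\cong\F_4$, where $U_\beta=Z(U_a)$.
Then $\phi(t\lr sU_a)=\phi(t\lr sU_\beta)\leq2\phi(T\times U_\beta)$.
\end{proof}

\subsection{Monomial matrices}
Let $S_l\leq GL_l^\eps(q)$ be the cyclic maximal torus of order $q^l-\eps^l$.
In unitary groups, monomial matrices are taken with respect to orthonormal
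bases. Their non-zero entries thus always lie in the group $\mu_{q-\eps}$ of
$(q-\eps)$th roots of unity.

\begin{lemma}\label{lem:monomial}
Suppose $V=V_0\perp V_1\perp\cdots\perp V_k$ and $A$ is an abelian group of
isometries of $V_0$. For $i\geq1$, suppose $GL^\eps_{l_i}(q)$ is embedded in the
isometry group of $V_i$, with $SL^\eps_{l_i}(q)\leq G$. Put
$K=(A\times\prod S_{l_i})\cap G$. Then $\phi(K)\lesssim\phi(\lr h)$ for some
$h=(a,h_1,\ldots,h_k)\in G$ with $a\in A$, where in a suitable basis each $h_i$
is monomial and lies over a reflection of $\Z/l_i$.
\end{lemma}
\begin{proof}
Choose $\sigma_i\in GL^\eps_{l_i}(q)$ cyclically permuting the weight lines of
the algebraic torus underlying $S_{l_i}$. Since $\det:S_{l_i}\to\mu_{q-\eps}$
is onto, we may suppose $\det\sigma_i=1$. Apply Lemma \ref{lem:descent} to
$K\lr\sigma$, where $\sigma=(1,\sigma_1,\ldots,\sigma_k)$.

The group $Z$ consists of scalars in each $GL^\eps_{l_i}(q)$. The component
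$y_i$ permutes the weight lines transitively, so it has minimal polynomial
$X^{l_i}-a_i$ with $a_i\in\mu_{q-\eps}$. Conjugacy in $GL^\eps$ is determined
by the rational canonical form \cite{Wall}. Hence $y_i$ is, in a suitable
basis, monomial over a generator of the translations of $\Z/l_i$.

Thus $\lr yZ$ lies in the solvable group $K'$ of those elements of $G$ whose
first component is in $A$ and whose other components are monomial over
translations. Let $j$ act on each $V_i$ with $i\geq1$ by a signed permutation
matrix of determinant $1$ lying over negation. Then $\phi(K')\leq\phi(jK')$,
and every element of $jK'$ has the stated form.
\end{proof}

\subsection{The upper bound}
\begin{prop}\label{prop:upper}
If $g\in G$ has semisimple part $s$, then $|\phi(g)|\lesssim(1+\rho(s))R$.
\end{prop}
\begin{proof}
Let $I$ be the largest value of $\phi$ on elements with $x^4=1$. By Lemma
\ref{lem:small}, it suffices to show that $\phi(\lr g)\lesssim I$, or that
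$\phi(H)\lesssim I$ for the groups $H$ of Lemma \ref{lem:unip}. If $h$ is
inverted by $j\in G$ with $j^2=1$, then $\phi(\lr h)\leq\phi(j\lr h)\leq I$.

{\em Types $B_n$ and $C_n$, and type $D_n$ with $n$ even}:
For even $q$, every element of $G$ is inverted by such a $j$. This is due to
Gow \cite{Gow} for symplectic groups, and to R\"am\"o \cite{Ra} for
$\Omega^\pm_{4k}(q)$.

For odd $q$, the element $-1$ of the Weyl group has a rational representative
$x$ normalizing $T$. Elements of $xT$ exchange opposite weight lines, so they
have square $\pm1$. Hence $\phi(T)\leq\phi(xT)\leq I$.

In case (3), let $V_0$ be the plane belonging to $\beta$, and put
$K=\{\pm1\}\times U_\beta$. Since $s$ acts as $\pm1$ on $V_0$, we have
$H\leq KT'$ for a torus $T'$ of $Sp(V_0^\perp)$. Inverting $T'$ as before gives
$\phi(H)\leq2\phi(K\lr x)$ for some $x\in Sp(V_0^\perp)$ of order $4$. By
\eqref{eq:rel} we may replace $x$ by a swap $\iota$. Apply \eqref{eq:rel} again,
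relative to $\{\pm1\}\times\lr\iota$, to replace a generator of $U_\beta$ by a
swap orthogonal to $\iota$. The resulting group has exponent $2$, so its mean
is at most $I$.

{\em Type $D_n$ with $n$ odd}:
The signed permutation defining $T$ has a cycle of odd length $l$. In case (2)
we may choose it to avoid the two coordinates of $\beta$. This cycle gives a
factor $S_l\leq GL^\eps_l(q)\leq SO^\eps_{2l}(q)$, and we apply Lemma
\ref{lem:monomial} to this one factor. A reflection of $\Z/l$ has a fixed
point. Hence $h=h'\perp t$, where $t$ is a rotation of a non-degenerate plane
$P$. If $q$ is odd, then $h$ is semisimple.

Since $\dim P^\perp$ is divisible by $4$, we can invert on $P^\perp$. For even
$q$, use R\"am\"o's theorem and the group $\lr{h'}\times\lr t$. For odd $q$, use
a torus containing $h$ and preserving $P$, with the Weyl element equal to $-1$
on the other $n-1$ coordinates. Lemma \ref{lem:basic}(b) then reduces us to
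elements $h=x\perp t$ with $x^2=1$ and $t$ a rotation of $P$.

For even $q$, the rotation $t$ has odd order, and by \eqref{eq:rel} we may take
$x$ to be a swap. In either characteristic $x$ now has a non-singular
eigenvector $v\in P^\perp$. Choose $v'\in P$ of the same norm. The product of
the reflections in $v$ and $v'$ is an involution in $G$ which inverts $h$.

{\em Type $A$}:
Let $D$ be the diagonal subgroup of $G=SL^\eps_N(q)$. We first show that
$\phi(D)\lesssim I$. Apply Lemma \ref{lem:descent} to the group generated by
$D$ and a signed $N$-cycle. Here $Z=1$, since the order of the centre of $G$
divides $N$. The element $y$ is monomial over an $N$-cycle and has determinant
$1$, so after rescaling the basis it is a signed permutation matrix. Let $K'$
consist of the signed permutation matrices in $G$ lying over powers of this
cycle, and let $j\in G$ be one lying over a reflection. Then
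$\phi(\lr y)\leq\phi(K')\leq\phi(jK')\leq I$.

Now apply Lemma \ref{lem:monomial} to $H$. In case (1) take $V_0=0$. In case
(2) take $V_0$ to be the plane of $\beta$, with a basis in which $U_\beta$ is
generated by a transposition. We are reduced to bounding $\phi(\lr h)$, where
$h$ is monomial over a permutation of square $1$. Write this permutation as a
disjoint product $\pi_1\pi_2$, with $\pi_1$ even and $\pi_2$ trivial or a
transposition. Let $j_1,j_2$ be the permutation matrices, changing the sign of
one diagonal entry of $j_2$ if necessary to make its determinant $1$. If $K$ is
the odd order part of $D$, Lemma \ref{lem:basic}(c) gives
$$\phi(\lr h)\leq\phi(D\lr{j_1,j_2})\leq
\phi(D)+\phi(K\lr{j_1})+\phi(K\lr{j_2}).$$

Suppose $q$ is odd. A $2\times2$ block of an element of $j_iK$ has eigenvalues
$\pm\sqrt a$, with $a\in\mu_{q-\eps}$ of odd order. These lie in
$\mu_{q-\eps}$, so the element is conjugate into $D$. Hence
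$\phi(K\lr{j_i})\leq\phi(j_iK)\lesssim\phi(D)$.

Suppose $q$ is even, so that $K=D$. If $q-\eps=1$ then $h^2=1$, and we are
done. Otherwise, note that $j_1$ is the square of a product of disjoint
$4$-cycles. Also $j_2$ lies in a dihedral $2$-group generated by a $4$-cycle
and the square of a $4$-cycle. It therefore suffices to bound $\phi(\gamma D)$,
for $\gamma$ a product of disjoint $4$-cycles. Each element of $\gamma D$ is
conjugate to some $\gamma d$, where $d\in D$ is scalar on each $4$-cycle. So we
must bound $\phi(\lr d\times\lr\gamma)$.

The element $\gamma$ is regular unipotent in a diagonally embedded
$SL_4^\eps(q)$ centralizing $d$. Use the parabolic subgroup of $SL_4^\eps(q)$
whose radical consists of the $2\times2$ matrices (Hermitian if $\eps=-$). The
Levi component of $\gamma$ has Jordan type $(2,2)$, and so does each invertible
matrix in the radical. A matrix of rank $1$ is a sum of two invertible ones,
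since
$$\begin{pmatrix}1&0\\0&0\end{pmatrix}=
\begin{pmatrix}1&1\\1&0\end{pmatrix}+\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
By Lemma \ref{lem:basic}(c), we may thus replace $\gamma$ by an element $v$ of
type $(2,2)$. This is a transvection in a diagonal $SL_2(q)$ if $\eps=+$, and
in a Levi factor $SL_2(q^2)$ if $\eps=-$. In this $SL_2$, take
$t=\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta\in\mu_{q-\eps}$ of prime order.
It acts without non-trivial fixed points on the root group containing $v$, and
$\lr{t,d}$ is conjugate into $D$. Hence
$$\phi(\lr d\times\lr v)\leq\phi(t\lr d)\leq2\phi(D)\lesssim I.\qedhere$$
\end{proof}

\section{Blocks for classical groups}\label{sec:blocks}
We keep the notation of Section \ref{sec:dom}. We will merge the toral blocks
into larger ones, so that most singular elements are accounted for exactly.

\subsection{Singular elements again}
Let $n$ be the number of coordinates in the usual description of the root
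system. Thus $n=N$ in type $A$, and $n=\lfloor N/2\rfloor$ otherwise. Choose
$w,t,u$ as in Lemma \ref{lem:measure} for $\bG$. The action of $F$ on the
characters of $\bT_w$ lets us regard $w$ as a uniform permutation in type $A$.
In the other types it is a uniform signed permutation, with the parity of the
signs prescribed in type $D$. A cycle of length $l$ corresponds to an
orthogonal summand of $V$ carrying a cyclic torus of order $q^l\pm1$.

Call a cycle {\em long} if its length is at least $\ell=30\log_2n$.

\begin{lemma}\label{lem:rho}
With probability $1-O(n^{-6}q^{-1})$, no root involving a coordinate of a long
cycle is trivial on $t$. Furthermore, $\E\rho(t)^2\leq C(\log n)^8/q$.
\end{lemma}
\begin{proof}
The elements of the torus supported on a cycle of length $l$ form a cyclic
group of order at least $(q^l-1)/(q+1)$. Up to an automorphism, a root
involving this cycle restricts to $\lambda\mapsto\lambda^e$, where $e$ is $1$,
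$2$ or $q^a\pm1$ with $0<a\leq l/2$. It is therefore trivial on $t$ with
probability at most $Cq^{1-l/2}$. There are at most $2n^2$ roots, so the first
statement follows.

If $w$ has $b$ cycles, at most $2(\ell b)^2$ roots avoid the long cycles. Each
is trivial on $t$ with probability at most $C/q$, by Lemma \ref{lem:root}.
Since $\E b^4=O((\log n)^4)$, the second statement follows.
\end{proof}

Suppose $u'$ is another random unipotent element commuting with $t$, and that
$u'=u$ outside an event $\mathcal E$. If $\rho(t)=0$ then $u=u'=1$. Proposition
\ref{prop:upper}, Lemma \ref{lem:rho} and Cauchy--Schwarz therefore give
\begin{equation}\label{eq:error}
|\phi(G)-\E\phi(tu')|\leq(\log n)^C\,\mathbb P(\mathcal E)^{1/2}R.
\end{equation}
The bound is uniform in $q$, because $q^{-1/2}$ absorbs the powers of $\log2q$.
Taking $u'=1$ and using $\phi(T_w)\geq0$, we obtain the preliminary estimate
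\begin{equation}\label{eq:crude}
\phi(G)\geq-(\log n)^CR.
\end{equation}

\subsection{The blocks}
\begin{prop}\label{prop:classical}
If $n$ exceeds an absolute constant, then $\phi(G)\geq0$ for all $q$ and all
admissible $\phi$.
\end{prop}
\begin{proof}
Put $m=\lceil(\log n)^d\rceil$, where $d$ is a large constant. Expose the
cycles of $w$, with their signs, until the number $k$ of remaining coordinates
is at most $m$. The exposed cycles specify a block. Call it {\em good} if
\begin{itemize}
\item all exposed cycles are long;
\item $k\geq N_0$;
\item for $s=\lfloor\frac14\log n\rfloor$, we have $n_s\geq\sqrt n$ and at least
$cs$ of the first $s$ cycles are useful.
\end{itemize}
For signed permutations we also require useful cycles to be positive, which
only changes the constants in Lemma \ref{lem:cycles}(a). The three conditions
fail with probabilities $O(\ell\log n/m)$, $O(1/m)$ and $O(n^{-c})$
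respectively.

{\em Step 1: passing to the dominant subgroups.}
For a good block, let $\bL\supseteq\bT_w$ be the $F$-stable Levi subgroup whose
roots are those involving only the remaining coordinates. Given the block, $w$
is uniform in a coset of the Weyl group of $\bL$. For all other $w$, put
$\bL=\bT_w$. Choose $u'$ uniformly among the unipotent elements of
$C^\circ_\bL(t)^F$. Lemma \ref{lem:measure} gives $\E\phi(tu')=\E\phi(\bL^F)$.

If no root outside $\bL$ is trivial on $t$, then $C^\circ_\bL(t)=C_\bG(t)$ and
we may take $u'=u$. By Lemma \ref{lem:rho}, this fails with probability
$O((\log n)^2/m)$. For sufficiently large $d$, \eqref{eq:error} gives
$$\phi(G)=\E\phi(\bL^F)+o(1)R.$$

{\em Step 2: the dominant subgroups.}
Tori contribute non-negatively, so consider a good block. The image of $\bL^F$
in $G$ has a normal subgroup $G(V')$ with abelian quotient, where $V'$
corresponds to the $k$ remaining coordinates. A useful cycle of length $l$
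gives a Singer cycle on a standard summand of size $l$, or of size $l/2$ in the
unitary case. For each useful cycle among the first $s$, take the element of
Lemma \ref{lem:lower}. These generate a central elementary abelian subgroup $X$
of the image of $\bL^F$.

Divide the generators into $J\geq c\log n$ sets, each with at least two
members. By Lemma \ref{lem:omit} we may omit one set, leaving $X'$ with
$\phi(X)-\phi(X')\leq\phi(X)/J$. Let $V_1,V_2$ be the summands of two omitted
generators $x_1,x_2$. The function $\psi=\phi_{X'}$ is admissible on
$G(V_1\perp V_2\perp V')$, and $\psi(x_1)\leq2\phi(X)/J$.

Both $V_1$ and $V_2$ have size at least $\sqrt n/8$, while $\dim V'\leq2m+1$.
Swaps in $G(V')$ are conjugate to swaps in $G(V_1\perp V_2)$, so Lemma
\ref{lem:lower} gives $R(\psi|_{G(V')})\leq C\phi(X)/J$. Applying
\eqref{eq:crude} to $G(V')$, we find for large $n$ that
$$\phi(\bL^F)\geq\phi(X')+\psi(G(V'))\geq
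\Big(1-\frac{(\log m)^C}{J}\Big)\phi(X)\geq\tfrac12\phi(X)\geq0.$$

With probability at least $c$, the block is good and its first cycle is useful.
The summand of this cycle then has size at least $n/8$, and its orthogonal
complement also contains a standard summand of size at least $n/8$. Lemma
\ref{lem:lower} gives $\phi(X)\geq cR$. Hence $\phi(G)\geq(c-o(1))R$, where
$o(1)$ tends to zero with $n$, uniformly in $q$ and $\phi$.
\end{proof}

\subsection{Summary}
We can now prove Theorem \ref{thm:main}. The dominant subgroups were as
follows.
$$\begin{array}{l|l|c}
\text{Family}&\text{Dominant subgroups}&\text{Proposition}\\
\hline
\text{alternating, large degree}&K_s\lr g&\ref{prop:alt}\\
\text{classical, large rank, any }q&\text{Levi subgroups}&\ref{prop:classical}\\
\text{Lie type, bounded rank, large }q&\text{maximal tori}&\ref{prop:bounded}\\
\hline
\end{array}$$
By the classification, these families include all but finitely many
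non-abelian finite simple groups. Let $B$ bound the orders of the rest. Every
admissible function then has non-negative mean on a simple group of order
greater than $B$. By definition, the same holds for a group of prime order.

If $G=G_0>G_1>\cdots>G_k=1$ is a composition series with all its factors of
these two kinds, then
$$\phi(G)=\sum_i\phi_{G_{i+1}}(G_i/G_{i+1})\geq0$$
for every admissible $\phi$. Lemma \ref{lem:reduce} shows that $G$ is a
Borsuk--Ulam group. \qed

\begin{thebibliography}{99}
\bibitem{Bo} S.~Bouc, {\em A remark on a theorem of Ritter and Segal},
J. Group Theory 4 (2001), 11--18.
\bibitem{Gow} R.~Gow, {\em Products of two involutions in classical groups of
characteristic 2}, J. Algebra 71 (1981), 583--591.
\bibitem{Gr} J.~P.~C.~Greenlees, {\em Rational $SU(3)$-equivariant cohomology
theories}, arXiv:2502.06017.
\bibitem{Gr2} J.~P.~C.~Greenlees, {\em The spectral space of conjugacy classes
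of subgroups of a compact Lie group}, arXiv:2509.19409.
\bibitem{HT} R.~R.~Hall and G.~Tenenbaum, {\em Divisors}, Cambridge Tracts in
Math. 90, 1988.
\bibitem{MT} G.~Malle and D.~Testerman, {\em Linear algebraic groups and finite
groups of Lie type}, Cambridge Univ. Press, 2011.
\bibitem{NU} I.~Nagasaki and F.~Ushitaki, {\em New examples of the Borsuk--Ulam
groups}, RIMS K\^oky\^uroku Bessatsu B39 (2013).
\bibitem{Ra} J.~R\"am\"o, {\em Strongly real elements of orthogonal groups in
even characteristic}, J. Group Theory 14 (2011), 9--30.
\bibitem{St} R.~Steinberg, {\em Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80 (1968).
\bibitem{Su1} T.~Sumi, {\em A sufficient condition for a finite group to be a
Borsuk--Ulam group}, RIMS K\^oky\^uroku 2098.
\bibitem{Su2} T.~Sumi, {\em Alternating groups and Borsuk--Ulam groups},
RIMS K\^oky\^uroku 2135.
\bibitem{Wall} G.~E.~Wall, {\em On the conjugacy classes in the unitary,
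symplectic and orthogonal groups}, J. Austral. Math. Soc. 3 (1963), 1--62.
\bibitem{Wa} A.~G.~Wasserman, {\em Isovariant maps and the Borsuk--Ulam
theorem}, Topology Appl. 38 (1991), 155--161.
\end{thebibliography}
\end{document}
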